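\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\def\BC{\mathbb C}
\def\BQ{\mathbb Q}
\def\La{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\calO{\mathcal O}
\def\lin{\operatorname{lin}}
\def\Supp{\operatorname{Supp}}
\def\Sym{\operatorname{Sym}}
\def\Fl{\mathrm{Fl}}
\def\pv{\mathrm{p.v.}\!}

\begin{document}

\title[The canonical local Euler--Maclaurin formula]{The canonical local Euler--Maclaurin formula and its Poisson transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local Euler--Maclaurin formula for rational polytopes can be built from an inner product (Berline--Vergne) or from a complete flag (Garoufalidis--Pommersheim). We prove that the flag formula is the only one that is natural in the flag and compatible with passage to sublattices, and we write it as a single contour integral. We then prove that the inner product formula is the Haar average, in the sense of principal values, of the flag formulas over all complex flags. The same holds for the reverse formulas. Consequently the Berline--Vergne function extends to a harmonic function on the space of Hermitian forms, and the flag formulas are its boundary values.
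\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{How canonical is a local Euler--Maclaurin formula?}
Let $P$ be a rational polyhedron in a vector space $V$ with a lattice $\La$. Write $S(P)$ for the sum of $e^{\la\xi,x\ra}$ over the lattice points of $P$, and $I(P)$ for its integral over $P$. Following Garoufalidis and Pommersheim \cite{GP}, an \emph{interpolator} attaches to each cone $K$ a function $\mu(K)$ of $\xi$ so that
\begin{equation}\label{eq.EM}
S(P)=\sum_F\mu(\Supp(P,F))\,I(F).
\end{equation}
Here $F$ runs over the faces of $P$, and $\Supp(P,F)$ is the supporting cone. We always require $\mu(K)$ to be holomorphic at $\xi=0$. For a polytope, setting $\xi=0$ then counts lattice points by a weighted sum of the volumes of faces.

McMullen \cite{McM} showed that such weights exist. Morelli \cite{Mo} constructed weights that are rational functions on Grassmannians. Pommersheim and Thomas \cite{PT} constructed weights from any complement map, in particular from a flag or an inner product. Berline and Vergne \cite{BV} found a full interpolator $\mu^Q$ for each inner product $Q$, and \cite{GP} extended this to all rigid complement maps, obtaining an interpolator $\mu^L$ for each flag $L$. Fischer and Pommersheim \cite{FP} later united these constructions algebraically.

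Equation \eqref{eq.EM} has many solutions. The uniqueness statement in \cite{GP} prescribes in advance the directions in which $\mu(K)$ is constant. One would like to know whether symmetry alone singles out a formula.

\subsection{What do flags have to do with inner products?}
The two known families look quite different. Consider the triangle with vertices $(0,0)$, $(2,0)$, $(0,1)$, the running example of \cite{GP}. A flag in the plane is a slope $z$, and it gives the three vertices the weights
\begin{equation}\label{eq.triangle}
\frac1{12}\Bigl(3+z+\frac1z\Bigr),\qquad
\frac1{12}\Bigl(5-z+\frac1{2-z}\Bigr),\qquad
\frac1{12}\Bigl(4-\frac1z-\frac1{2-z}\Bigr).
\end{equation}
The standard inner product gives $\frac14,\frac9{20},\frac3{10}$, and no value of $z$ produces these numbers. However, they are exactly the averages of \eqref{eq.triangle} over the Riemann sphere.

\subsection{The results, informally}
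We first solve the recursion that defines $\mu^L$ (Theorem \ref{thm.contour}). We then show that $\mu^L$ is canonical: it is the only interpolator that respects both the symmetries of $L$ and the splitting of a lattice into cosets of a sublattice (Theorem \ref{thm.unique}). No valuation property and no compatibility with quotients is assumed.

The main result, Theorem \ref{thm.mean}, says that the behaviour of the triangle is general:
\[
\mu^Q(K)=\pv\int_{\Fl}\mu^L(K)\,dL .
\]
This holds in every dimension, for every rational cone and for every Taylor coefficient. It also holds for the reverse interpolators of \cite{GP}, although these depend nonlinearly on $\mu$. Conversely, $\mu^L$ is the boundary value of the harmonic extension of $\mu^Q$ (Theorem \ref{thm.harmonic}).

These results are structural, and their proofs are short. They say nothing about the signs of the local weights. They also fall short of settling the question about quantum cohomology raised in \cite{GP}; Section \ref{sec.comparison} explains what they do say about it.

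\section{Cones, complement maps and interpolators}

\subsection{Cones and their generating functions}
Let $V$ be a $\BQ$-vector space of dimension $n$ with a lattice $\La$. Polyhedra are rational, and cones need not contain the origin. We write $\lin(F)$ for the linear space parallel to a polyhedron $F$, and normalize the measure on $F$ by $\La\cap\lin(F)$. As usual, $S$ and $I$ are continued to meromorphic functions on $V_\BC^*$, and they vanish on polyhedra that contain a line.

We regard vectors of $V_\BC$ as linear functions on $V_\BC^*$. Let $\calO$ be the algebra of holomorphic germs at $0\in V_\BC^*$. For $f\in\calO$, let $f_d\in\Sym^d(V_\BC)$ be its Taylor term of degree $d$. A linear map $g$ of $V_\BC$ acts by $(gf)(\xi)=f(\xi\circ g)$. The symbol $U^\perp$ always denotes the annihilator of $U$ in $V_\BC^*$.

Let $K$ be a cone with minimal face $s+U$. We call $U$ its \emph{lineality space}. Using the image of $\La$ in $V/U$, define functions on $U^\perp$ by
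\[
\tilde S(K)=e^{-\la\xi,s\ra}S(K/U),\qquad \tilde I(K)=e^{-\la\xi,s\ra}I(K/U).
\]
Choose a set $A\subset\La$ of lifts of the primitive edge vectors of $K/U$. For $B\subset A$ linearly independent modulo $U$, put
\[
U_B=U+\operatorname{span}(B),\qquad v_B=\prod_{v\in B}v .
\]
Triangulating $K/U$ without new edges and using the formulas for simplicial cones gives
\begin{equation}\label{eq.fractions}
\tilde I(K)=\sum_{U_B=\lin(K)}\frac{c_B}{v_B},\qquad
\tilde S(K)=\sum_B\frac{g_B}{v_B},
\end{equation}
with constants $c_B$ and holomorphic germs $g_B$. Hence $\tilde S(K)=\sum_{d\ge-n}\tilde S_d(K)$, where $\tilde S_d(K)$ is a rational function, homogeneous of degree $d$.

\subsection{Complement maps}
A \emph{complement map} $\Psi$ assigns to each rational subspace $W$ in some collection a complement $\Psi(W)\subset V_\BC$ of $W_\BC$, reversing inclusions. Let $p_W$ be the projection onto $\Psi(W)$ along $W_\BC$. A polyhedron is \emph{$\Psi$-generic} if $\lin(F)$ lies in the collection for each face $F$. After passing to annihilators these are the rigid complement maps of \cite{GP}, except that we allow complex complements. We use two kinds.
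\begin{itemize}
\item A positive definite Hermitian form $h$ on $V_\BC$ gives orthogonal complements. Inner products on $V$ are the real forms $h$.
\item Let $\Fl$ be the variety of complete flags $L=(L^0\supset\dots\supset L^n)$ in $V_\BC$, where $L^j$ has codimension $j$. A flag gives $\Psi(W)=L^{\dim W}$, defined whenever this is a complement. We then say that $W$ is \emph{transversal} to $L$.
\end{itemize}
All Hermitian forms below are positive definite.

\subsection{Interpolators}
For a $\Psi$-generic cone $K$ with lineality space $U$, the function $\mu^\Psi(K)$ is defined recursively by
\begin{equation}\label{eq.rec}
\tilde S(K)=\sum_{F}\mu^\Psi(\Supp(K,F))\,\tilde I(F)\quad\text{on }U^\perp,
\qquad
\mu^\Psi(K)=p_U\,\mu^\Psi(K).
\end{equation}
The minimal face contributes $\mu^\Psi(K)$ itself to the sum.

By \cite[Thm.~1]{GP}, $\mu^\Psi(K)$ lies in $\calO$, and \eqref{eq.EM} holds for all $\Psi$-generic polyhedra. The proof, which follows \cite{BV}, does not use that the complements are rational. Indeed, on $U^\perp$ the function $\mu^\Psi(K)$ has at most simple poles, along the hyperplanes $v=0$ with $v\in A$. The residue along such a hyperplane vanishes by \eqref{eq.rec} for the supporting cone of that edge. Brion's theorem then gives \eqref{eq.EM}.

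A \emph{lattice cone} is one whose minimal face meets $\La$. For lattice cones, \cite{GP} also constructs \emph{reverse interpolators} $\lambda^\Psi$ and $\nu^\Psi$. They express $I(P)$ through sums over the faces of $P$ and over their relative interiors, respectively. By \cite[\S4.4]{GP} they are determined by
\begin{equation}\label{eq.reverse}
\sum_F\lambda^\Psi(F)\,\mu^\Psi(\Supp(K,F))=\epsilon(K),\qquad
\sum_F\nu^\Psi(F)\,\mu^\Psi(\Supp(K,F))=1,
\end{equation}
where $\epsilon(K)$ is $1$ if $K$ is an affine subspace and $0$ otherwise.

\subsection{Principal values}
The higher Taylor coefficients of $\mu^L$ need not be integrable in $L$. We therefore use the principal value of Herrera and Lieberman \cite{HL}, in the following standard form.

\begin{lemma}\label{lem.pv}
Let $\Phi$ be a rational function on $\Fl$ and $m$ a smooth measure. Let $\sigma\ne0$ be a holomorphic section of a Hermitian line bundle, with $\Phi$ regular where $\sigma\neq0$. The function
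\[
Z(t)=\int_{\Fl}|\sigma|^{2t}\Phi\,dm,\qquad \operatorname{Re}t\gg0,
\]
continues meromorphically to a half-plane containing $0$ and is holomorphic at $0$. The value $Z(0)$ depends neither on $\sigma$ nor on the metric. It is linear in $\Phi$, and it is linear and $C^\infty$-continuous in $m$. It equals $\int\Phi\,dm$ if $\Phi$ is integrable.
\end{lemma}

We denote $Z(0)$ by $\pv\int\Phi\,dm$.

\begin{proof}
Given two choices of $\sigma$, pass to a common log resolution and take a partition of unity. For either choice, $Z(t)$ is a sum of integrals
\[
\int\prod_i|z_i|^{2b_it}z_i^{-a_i}\,\psi(z,t),\qquad a_i,b_i\ge0.
\]
Here $\psi$ is smooth, compactly supported in $z$ and entire in $t$. The exponents $a_i$ and the density $\psi(z,0)$ are the same for both choices. Since
\[
\partial_z\bigl(|z|^{2bt}z^{-j}\bigr)=(bt-j)\,|z|^{2bt}z^{-j-1},
\]
integration by parts reduces every $a_i$ to at most $1$. It introduces only derivatives of $\psi$ and factors $1/(j-b_it)$ with $j\ge1$. The resulting integral converges in a half-plane containing $0$, and the value at $0$ does not involve the $b_i$. Linearity and continuity are visible in this expression. The last assertion follows by dominated convergence as $t\downarrow0$.
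\end{proof}

\section{Statement of the results}

\subsection{The flag interpolator}

\begin{theorem}\label{thm.contour}
Let $K$ be an $L$-generic cone whose lineality space $U$ has dimension $k<n$. Let $\eta$ span the annihilator of $U_\BC+L^{k+1}$, and put $\xi_U=\xi\circ p_U$. For small $r>0$ and $\xi$ close enough to $0$,
\begin{equation}\label{eq.contour}
\mu^L(K)(\xi)=\frac1{2\pi i}\oint_{|z|=r}\tilde S(K)(\xi_U+z\eta)\,\frac{dz}{z}
=\sum_{d\ge0}\frac1{d!}\bigl(\partial_{\xi_U}^{\,d}\tilde S_d(K)\bigr)(\eta).
\end{equation}
In particular $\mu^L(K)_d$ is a rational function of $L$, and it depends only on $L^k$ and $L^{k+1}$.
\end{theorem}

To characterize $\mu^L$ we let the lattice vary.

\begin{definition}
Fix a rational flag $L$. A \emph{system} gives, for each lattice $\La\subset V$, a map $\mu_\La$ from $L$-generic cones to $\calO$ that satisfies \eqref{eq.EM} for all $L$-generic polyhedra.
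\begin{itemize}
\item[(a)] The system is \emph{natural} if $\mu_{g\La}(gK)=g\,\mu_\La(K)$ for every $g\in GL(V)$ that preserves $L$.
\item[(b)] It is \emph{coherent} if, for all lattices $\La'\subset\La$, every set $R$ of coset representatives, and every $K$ with lineality space $U$,
\[
[\La\cap U:\La'\cap U]\;\mu_\La(K)=\sum_{a\in R}\mu_{\La'}(K-a).
\]
\end{itemize}
\end{definition}

Coherence says that summing over $\La$ one coset at a time does not change the contribution of any face. The index accounts for the normalization of the measure on the face.

\begin{theorem}\label{thm.unique}
For every rational flag $L$ there is exactly one natural coherent system, namely $\mu^L$.
\end{theorem}

For $n\ge2$ the system $\mu^L$ really depends on $L$. So no coherent system defined on all cones is natural under the whole of $GL(V)$.

\subsection{The mean value theorem}
For a Hermitian form $h$, let $m_h$ be the probability measure on $\Fl$ that is invariant under the unitary group $\mathrm U(h)$.

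\begin{theorem}\label{thm.mean}
For every rational cone $K$, every Hermitian form $h$ and every $d\ge0$,
\begin{equation}\label{eq.mean}
\mu^h(K)_d=\pv\int_{\Fl}\mu^L(K)_d\;dm_h(L).
\end{equation}
If $K$ is a lattice cone, the same formula holds for $\lambda$ and for $\nu$.
\end{theorem}

For the constant term of $\mu$ no regularization is needed.

\begin{corollary}\label{cor.gauss}
Let $K$ have lineality space $U\neq V$. Let $\eta$ be a standard complex Gaussian vector in $U^\perp$ for the form dual to $h$. Then
\[
\mu^h(K)(0)=\mathbb E\bigl[\tilde S_0(K)(\eta)\bigr],
\]
and the expectation converges absolutely.
\end{corollary}

\subsection{Harmonicity and boundary values}

\begin{theorem}\label{thm.harmonic}
Let $K$ be a rational cone and $d\ge0$.
\begin{itemize}
\item[(a)] The function $h\mapsto\mu^h(K)_d$ is harmonic on $GL_n(\BC)/\mathrm U(n)$, in the sense that for all Hermitian forms $h,h'$,
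\[
\int_{\mathrm U(h)}\mu^{uh'}(K)_d\;du=\mu^h(K)_d ,
\]
where $du$ is the Haar probability measure.
\item[(b)] Suppose that $K$ is $L$-generic. Choose a basis with $L^j=\operatorname{span}(e_{j+1},\dots,e_n)$, and let $h_t$ make the $e_i$ orthogonal of lengths $t^{-i}$. Then $\mu^{h_t}(K)_d\to\mu^L(K)_d$ as $t\to\infty$.
\end{itemize}
For lattice cones, both statements also hold for $\lambda$ and $\nu$.
\end{theorem}

In the language of Furstenberg \cite{Fu}, $\mu^h$ is the Poisson transform of the distribution $\mathrm{p.v.}\,\mu^L$. If $L$ is real, the forms $h_t$ can be taken real.

\section{Proofs}

\subsection{Polar germs}
Fix a complement map $\Psi$ and a rational subspace $U$. Let $W\supset U$ be a subspace on which $\Psi$ is defined. A germ on $U^\perp$ has \emph{type $W$} if it is a finite sum of fractions $g/v_B$, where $B$ is a rational basis of $W$ modulo $U$ and $g=p_Wg$ is holomorphic. The germs of type $U$ are just the holomorphic germs. By \eqref{eq.fractions}, the term of a face $F$ in \eqref{eq.rec} has type $\lin(F)$.

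For inner products, the next lemma is part of the theory of Guo, Paycha and Zhang \cite{GPZ}.

\begin{lemma}\label{lem.direct}
If a finite sum of germs $f_W$ of distinct types $W$ vanishes, then every $f_W$ vanishes.
\end{lemma}

\begin{proof}
Otherwise choose $W$ of largest dimension with $f_W\ne0$, and put $j=\dim W/U$. Then $j\ge1$. Write a small general point of $U^\perp$ as $\xi=\xi'+\xi''$, where $\xi'=\xi\circ p_W$. Then
\[
f_W(\xi'+t\xi'')=t^{-j}f_W(\xi).
\]
If $W'\ne W$ and $\dim W'\le\dim W$, a basis of $W'$ modulo $U$ has at most $j-1$ elements in $W$. Its other elements do not vanish at $\xi'$. Hence $f_{W'}(\xi'+t\xi'')=O(t^{1-j})$ as $t\to0$. It follows that $f_W(\xi)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.contour}}
Evaluate \eqref{eq.rec} at $\xi_U+z\eta\in U^\perp$ and integrate against $dz/(2\pi iz)$. The minimal face gives $\mu^L(K)(\xi_U)=\mu^L(K)(\xi)$, by Cauchy's formula.

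Let $F$ be any other face. The functional $\eta$ vanishes on $L^{\dim F}\subset L^{k+1}$, so the factor $\mu^L(\Supp(K,F))$ is constant in $z$. For each $v\in A$ the space $U+\BQ v$ is transversal to $L$, so $\la\eta,v\ra\ne0$. By \eqref{eq.fractions}, $\tilde I(F)(\xi_U+z\eta)$ is therefore a rational function of $z$ that vanishes at infinity. When $\xi$ is small, all its poles lie inside the circle. Moving the contour to infinity shows that $F$ contributes $0$. This proves the first equality.

On the circle, homogeneity gives
\[
\tilde S_d(K)(\xi_U+z\eta)=\sum_{j\ge0}\frac{z^{d-j}}{j!}\bigl(\partial^{\,j}_{\xi_U}\tilde S_d(K)\bigr)(\eta).
\]
Taking the coefficient of $z^0$ proves the second equality. \qed

\subsection{Proof of Theorem \ref{thm.unique}}
The system $\mu^L$ is natural because \eqref{eq.rec} is. For coherence, note that $R$ covers each coset of the image of $\La'$ in the image of $\La$ exactly $[\La\cap U:\La'\cap U]$ times. So
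\[
\sum_{a\in R}\tilde S_{\La'}(K-a)=[\La\cap U:\La'\cap U]\;\tilde S_\La(K).
\]
By Theorem \ref{thm.contour}, $\mu^L$ arises from $\tilde S$ by a linear operation that does not involve the lattice. Hence $\mu^L$ is coherent; the case $K=V$, where $\mu^L=1$, is clear.

Now let $\mu$ be any natural coherent system. Let $K$ be an $L$-generic cone with minimal face $s+U$, and put $k=\dim U$.

\smallskip
\emph{Step 1: $\mu_\La(K)$ depends only on the image of $\La$ in $V/U$.}
Suppose that $\La'\subset\La$ have the same image. Then the representatives $a$ can be taken in $U$. There are $[\La\cap U:\La'\cap U]$ of them, and $K-a=K$ for each. Coherence gives $\mu_\La(K)=\mu_{\La'}(K)$. Two arbitrary lattices with the same image can both be compared with their sum.

\smallskip
\emph{Step 2: $\mu_\La(K)=p_U\mu_\La(K)$.}
Let $g$ act by $2$ on $U$ and by $1$ on $L^k$. This map is rational. It preserves $L$, since $L^j=(L^j\cap U_\BC)\oplus L^k$ for $j<k$. It induces the identity on $V/U$. So $gK=K$, and $g\La$ has the same image as $\La$. Naturality and Step 1 give $g\mu_\La(K)=\mu_\La(K)$. But $g$ acts on $\Sym^i(U_\BC)\otimes\Sym^{d-i}(L^k)$ by $2^i$, so only the terms with $i=0$ occur.

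\smallskip
\emph{Step 3: $K$ is a supporting cone of a pointed $L$-generic cone.}
Choose a basis $u_1,\dots,u_k$ of $U$ and a linear section $\tau\colon V/U\to V$. Put
\[
F=s+\operatorname{cone}(u_1,\dots,u_k),\qquad K'=F+\tau\bigl((K-s)/U\bigr).
\]
Then $K'$ is pointed, $F$ is one of its faces, and $\Supp(K',F)=K$.

The faces of $K'$ have directions $U_1+\tau(\lin(G)/U)$, where $G$ is a face of $K$ and $U_1$ is spanned by some of the $u_i$. Fix one of these, of dimension $j$. As the basis and the section vary, it runs through all $j$-dimensional subspaces of $\lin(G)$ that map onto $\lin(G)/U$. These form a dense open subset of the Grassmannian. Since $\lin(G)$ is transversal to $L$, so is a general $j$-dimensional subspace of it. Each face thus imposes a nonempty Zariski open condition, and a general rational choice makes $K'$ generic.

\smallskip
\emph{Step 4: conclusion.}
Put $\delta=\mu_\La-\mu^L_\La$. Subtracting the two instances of \eqref{eq.EM} for $K'$ gives
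\[
\sum_{F'}\delta(\Supp(K',F'))\,\tilde I(F')=0 .
\]
By Step 2, the term of $F'$ is a germ on $V_\BC^*$ of type $\lin(F')$. Different faces have different types. Lemma \ref{lem.direct} gives $\delta(K)\tilde I(F)=0$, and so $\delta(K)=0$. \qed

\subsection{Triangular functions}
In this subsection $\Psi$ ranges over complement maps defined on all rational subspaces. These include all Hermitian forms and almost all complex flags.

\begin{definition}
Let $U\subset W$ be rational subspaces. A function of $\Psi$ with values in a finite-dimensional vector space is \emph{triangular between $U$ and $W$} if it is a finite sum of polynomials in the matrix entries of $p_{U_0},\dots,p_{U_r}$. Here $U\subset U_0\subset\dots\subset U_r\subset W$ is a chain of rational subspaces, which may change from one summand to the next.
\end{definition}

\begin{lemma}\label{lem.triangular}
If $K$ has lineality space $U$, then $\mu^\Psi(K)_d$ is triangular between $U$ and $\lin(K)$. For a lattice cone, so are $\lambda^\Psi(K)_d$ and $\nu^\Psi(K)_d$.
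\end{lemma}

\begin{proof}
For $B\subset A$ independent modulo $U$, and a homogeneous polynomial $g$ on $U^\perp$, we define a polynomial $T_B(g)$ by induction on $|B|$. Put $T_\emptyset(g)=g$. If $B\neq\emptyset$, the difference $g-p_{U_B}g$ vanishes on $U_B^\perp$. So
\[
g-p_{U_B}g=\sum_{v\in B}v\,g_v .
\]
We choose the homogeneous polynomials $g_v$ by applying to the left side a linear map that is fixed once and for all, independently of $\Psi$. Now put
\[
T_B(g)=\sum_{v\in B}T_{B\setminus\{v\}}(g_v).
\]
By induction, $g/v_B-T_B(g)$ is a sum of germs whose types strictly contain $U$. Unwinding the recursion writes $T_B(g)$ as a sum over the orderings of $B$. Each summand is a polynomial in the projections $p_{U_{B'}}$, for $B'$ in a single chain of subsets of $B$.

By \eqref{eq.fractions} we have $\tilde S_d(K)=\sum_Bg_B/v_B$, with homogeneous polynomials $g_B$ that do not depend on $\Psi$. By \eqref{eq.rec}, $\tilde S_d(K)-\mu^\Psi(K)_d$ is also a sum of germs whose types strictly contain $U$. Lemma \ref{lem.direct} therefore gives
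\[
\mu^\Psi(K)_d=\sum_BT_B(g_B)\quad\text{on }U^\perp .
\]
Composing with $\xi\mapsto\xi\circ p_U$ only adds $U$ to each chain. This proves the claim for $\mu$.

For $\lambda$ and $\nu$ we use \eqref{eq.reverse} and induction on $\dim K$. The face $F=K$ contributes $\lambda^\Psi(K)$ or $\nu^\Psi(K)$. For a proper face $F$, the Taylor terms of the first factor are triangular between $U$ and $\lin(F)$. Those of the second factor are triangular between $\lin(F)$ and $\lin(K)$. Two such chains join into one chain, so the product is triangular.
\end{proof}

\begin{lemma}\label{lem.mean}
If $\Phi$ is triangular, then $\Phi(h)=\pv\int_{\Fl}\Phi(L)\,dm_h(L)$ for every Hermitian form $h$.
\end{lemma}

\begin{proof}
By linearity we may assume that $\Phi$ involves one chain. Extend it to a complete rational flag $U_1\subset\dots\subset U_n$. Choose an $h$-orthonormal basis such that $e_1,\dots,e_j$ span $(U_j)_\BC$ for each $j$.

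Let $\Omega\subset\Fl$ be the open cell of flags to which every $U_j$ is transversal. Each $L\in\Omega$ has a unique presentation
\[
L^j=\operatorname{span}(f_{j+1},\dots,f_n),\qquad f_b=e_b+\sum_{a<b}z_{ab}\,e_a .
\]
The change of basis is unipotent. So each $p_{U_j}$ is a polynomial in the $z_{ab}$, and hence so is $\Phi(L)$. At $z=0$, the space $L^j$ is the orthogonal complement of $U_j$. The constant term of this polynomial is therefore $\Phi(h)$.

The unit circle acts unitarily by $e_a\mapsto\zeta^ae_a$. It multiplies $z_{ab}$ by $\zeta^{a-b}$. All these exponents are negative, so every nonconstant monomial has average zero on each orbit.

Let $\sigma$ be the product of the Pl\"ucker coordinates of $L^1,\dots,L^{n-1}$ that correspond to $e_{j+1}\wedge\dots\wedge e_n$, with the metric induced by $h$. It vanishes exactly on $\Fl\setminus\Omega$. Both $|\sigma|$ and $m_h$ are invariant under the circle. Thus for $\operatorname{Re}t\gg0$,
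\[
\int_{\Fl}|\sigma|^{2t}\,\Phi\,dm_h=\Phi(h)\int_{\Fl}|\sigma|^{2t}\,dm_h .
\]
Continuing both sides to $t=0$ finishes the proof.
\end{proof}

Different chains require different circles and different sections $\sigma$. Their contributions can be added because the principal value does not depend on $\sigma$.

\subsection{Proof of Theorem \ref{thm.mean} and Corollary \ref{cor.gauss}}
By Theorem \ref{thm.contour} and \eqref{eq.reverse}, the integrands are rational functions of $L$. They agree for almost all $L$ with the triangular functions of Lemma \ref{lem.triangular}. Theorem \ref{thm.mean} now follows from Lemma \ref{lem.mean}.

For the corollary, Theorem \ref{thm.contour} gives $\mu^L(K)(0)=\tilde S_0(K)(\eta)$. The unitary maps that fix $U$ pointwise preserve $m_h$ and act transitively on the lines of $U^\perp$. So the line $\BC\eta$ is uniformly distributed. Since $\tilde S_0(K)$ has degree $0$, we may take $\eta$ to be Gaussian. Each fraction $g_B/v_B$ in $\tilde S_0(K)$ has only simple poles along independent complex coordinates, so it is integrable against a Gaussian. The principal value is then an ordinary integral, by Lemma \ref{lem.pv}. \qed

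\subsection{Proof of Theorem \ref{thm.harmonic}}
The average of the measures $m_{uh'}$ over $u\in\mathrm U(h)$ is a $\mathrm U(h)$-invariant probability measure, so it equals $m_h$. The principal value is linear and continuous in the measure. Hence (a) follows from Theorem \ref{thm.mean}.

For (b), let $W$ be transversal to $L$, of dimension $j$. Then $W_\BC$ has a basis $e_a+\sum_{b>j}c_{ab}e_b$, $a\le j$. Its $h_t$-orthogonal complement is given by
\[
x_a=-\sum_{b>j}t^{2(a-b)}\,\overline{c_{ab}}\,x_b\qquad(a\le j).
\]
This tends to $L^j$. So the projections $p_{\lin(F)}$ for $h_t$ tend to those for $L$, for every face $F$ of $K$.

Now take homogeneous components in \eqref{eq.rec} and use induction on $\dim K/U$. The restrictions of $\mu^{h_t}(K)_d$ to $U^\perp$ converge to that of $\mu^L(K)_d$ at every point off the hyperplanes $v=0$. They are polynomials of degree $d$, so they converge coefficientwise. Composing with $p_U$ proves (b) for $\mu$. Equation \eqref{eq.reverse} then gives it for $\lambda$ and $\nu$. \qed

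\section{Computations and examples}

Let $\eta$ be the standard Gaussian on $V_\BC^*$, and let $h$ be linear in its first variable. Splitting $v$ into its components along $w$ and orthogonal to $w$ gives
\begin{equation}\label{eq.ratio}
\mathbb E\biggl[\frac{\la\eta,v\ra}{\la\eta,w\ra}\biggr]=\frac{h(v,w)}{h(w,w)} .
\end{equation}

\begin{example}
In \eqref{eq.triangle} the slope is $z=\eta_2/\eta_1$. For the standard inner product, \eqref{eq.ratio} gives
\[
\mathbb E[z]=\mathbb E[1/z]=0,\qquad \mathbb E\bigl[1/(2-z)\bigr]=2/5 .
\]
The three averages are $\frac3{12}$, $\frac{5+2/5}{12}$ and $\frac{4-2/5}{12}$. These are the weights $\frac14,\frac9{20},\frac3{10}$ computed in \cite{GP}.
\end{example}

\begin{example}
Let $K$ be generated by a lattice basis $v_1,v_2,v_3$, and put $x_i=\la\eta,v_i\ra$. The degree $0$ part of $\prod_i(1-e^{x_i})^{-1}$ is $\frac18+\frac1{24}\sum_{i\ne j}x_i/x_j$. Corollary \ref{cor.gauss} recovers the known value
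\[
\mu^Q(K)(0)=\frac18+\frac1{24}\sum_{i\ne j}\frac{Q(v_i,v_j)}{Q(v_j,v_j)} .
\]
\end{example}

\begin{example}
Both principal values and complex forms are needed. Let $K$ be the half-plane $x_2\ge0$ in $\BQ^2$, and put $B(x)=(1-e^x)^{-1}+x^{-1}$. Then
\[
\mu^L(K)=B(\xi_2-z\xi_1),\qquad \mu^h(K)=B(\xi_2-z_h\xi_1),\qquad z_h=\frac{h(e_2,e_1)}{h(e_1,e_1)} .
\]
The cubic term of $\mu^L(K)$ contains $z^3$, which is not integrable on the Riemann sphere. Its principal value is $z_h^3$.

Up to scale, Hermitian forms are the points of hyperbolic $3$-space, with horizontal coordinate $z_h$, and $z_h^3$ is harmonic there. Its restriction to the hyperbolic plane of real forms is not harmonic. So Theorem \ref{thm.harmonic}(a) fails if unitary groups are replaced by orthogonal groups.
\end{example}

\section{Comparison with earlier work}\label{sec.comparison}

\subsection{Morelli's weights and minimal subtraction}
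At $\xi=0$, Theorem \ref{thm.contour} takes the constant Laurent coefficient of $\tilde S(K)$ along a line. For lattice cones this is Morelli's prescription \cite{Mo}, so \eqref{eq.contour} is its extension to all orders.

The description of the Berline--Vergne function as the holomorphic part of $\tilde S(K)$ is due to Guo, Paycha and Zhang \cite{GPZ1,GPZ}. The division step in Lemma \ref{lem.triangular} is the one behind their decomposition, and expansions over chains of faces also appear in \cite{FP}. The point added here is that, along a single chain, an inner product acts like one particular flag. That flag is the centre of a Schubert cell, so a mean value property applies.

\subsection{The question about quantum cohomology}
For a pointed cone $K$, Question 1 of \cite{GP} asks whether the function $(L,\xi)\mapsto\mu^L(K)(\xi)$ is related to the quantum cohomology of the flag variety. Theorem \ref{thm.contour} limits what such a relation could be. For a pointed cone, $k=0$ and $\xi_U=\xi$, so the function depends on $L$ only through the hyperplane $L^1$. It is pulled back from $\mathbb P(V_\BC^*)\times V_\BC^*$ to every order in $\xi$. The rest of the flag enters only through cones that contain lines. We have not found a relation with quantum cohomology, and we have not ruled one out.

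\begin{thebibliography}{GPZ2}

\bibitem[BV]{BV} N.~Berline and M.~Vergne, \emph{Local Euler--Maclaurin formula for polytopes}, Mosc. Math. J. \textbf{7} (2007), 355--386.

\bibitem[FP]{FP} B.~Fischer and J.~Pommersheim, \emph{An algebraic construction of sum-integral interpolators}, Pacific J. Math. \textbf{318} (2022).

\bibitem[Fu]{Fu} H.~Furstenberg, \emph{A Poisson formula for semi-simple Lie groups}, Ann. of Math. \textbf{77} (1963), 335--386.

\bibitem[GP]{GP} S.~Garoufalidis and J.~Pommersheim, \emph{Sum-integral interpolators and the Euler--Maclaurin formula for polytopes}, arXiv:1002.3522.

\bibitem[GPZ1]{GPZ1} L.~Guo, S.~Paycha and B.~Zhang, \emph{Algebraic Birkhoff factorization and the Euler--Maclaurin formula on cones}, Duke Math. J. \textbf{166} (2017), 537--571.

\bibitem[GPZ2]{GPZ} L.~Guo, S.~Paycha and B.~Zhang, \emph{A conical approach to Laurent expansions for multivariate meromorphic germs with linear poles}, arXiv:1501.00426.

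\bibitem[HL]{HL} M.~Herrera and D.~Lieberman, \emph{Residues and principal values on complex spaces}, Math. Ann. \textbf{194} (1971), 259--294.

\bibitem[McM]{McM} P.~McMullen, \emph{Weakly continuous valuations on convex polytopes}, Arch. Math. \textbf{41} (1983), 555--564.

\bibitem[Mo]{Mo} R.~Morelli, \emph{Pick's theorem and the Todd class of a toric variety}, Adv. Math. \textbf{100} (1993), 183--231.

\bibitem[PT]{PT} J.~Pommersheim and H.~Thomas, \emph{Cycles representing the Todd class of a toric variety}, J. Amer. Math. Soc. \textbf{17} (2004), 983--994.

\end{thebibliography}

\end{document}
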